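# Charged quark star models with a quadratic equation of state and arbitrary compactness

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study charged anisotropic spheres with the gravitational potential $Z=(1-ax)^n$, which Malaver combined with the equation of state $p_r=\alpha\rho^2$ for $n=1,2,3$. We show that this combination gives no acceptable bounded star, whatever the electric field. We then obtain exact solutions for every real $n\ge1$ and every causal equation of state with positive surface density, including $p_r=\alpha\rho^2+\beta\rho-\gamma$. Under explicit inequalities on the data, we prove regularity, matching, the energy conditions, radial and tangential causality, and the no-cracking criterion. For a fixed equation of state in a wide class, closed-form members attain every compactness $0<M/R<1$, and this range is optimal. We also prove that, for every causal equation of state with positive surface density, the same range is filled by radially stable isotropic stars.

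**Keywords**

Einstein-Maxwell System, Exact Solutions, Quadratic Equation of State, Adjustable Parameter, Compactness, Radial Stability

## 1. Introduction

Exact interior solutions have been used to describe relativistic stars since the work of Schwarzschild [1] and Tolman [2]. Few of them pass elementary physical tests [3]. When the pressure is anisotropic the list of tests is longer [4], and it is usually checked by plotting a solution for selected parameter values.

Quark matter is commonly described by the bag relation $p=(\rho-4B)/3$, for which Komathiraj and Maharaj [5] found charged solutions. Quadratic equations of state were treated by Feroze and Siddiqui [6], Maharaj and Mafa Takisa [7], and Ngubelanga, Maharaj and Ray [8]. Malaver [9] took $p_r=\alpha\rho^2$ with the potential $Z=(1-ax)^n$ of Thirukkanesh and Ragel [10] and integrated the cases $n=1,2,3$. Further cases appear in [11].

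Recently Santana et al. [12] proved admissibility analytically for a charged anisotropic family with the linear bag relation. Their equations (40) and (43) imply $M/R<0.39$. Santana and Andrade [13] computed the radial modes of that family.

Compactness close to one is known for charged dust [14], and for charged fluids whose pressure-density relation is an output of the solution [15]. For polytropes with charge density proportional to energy density, numerical work found this limit only as the polytropic exponent tends to infinity [16]. Masa, Lemos and Zanchin [17] studied the stability of such compact configurations numerically, with the adiabatic index as a free parameter.

Our aim is to fix the equation of state in advance, treat all real $n\ge1$, and prove acceptability over the largest possible range of compactness. We prescribe a linear relation between $p_r+p_t$ and $\rho+p_r$ in place of an electric field.

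Two ingredients come from earlier work. The resulting equation for the metric is the one Ivanov [18] derived for a charged perfect fluid with a linear equation of state. He also considered $Z=1-ax$, so we claim no novelty for that metric as such. The algebraic recovery of the matter variables from a metric and an equation of state follows Varela et al. [19]. To our knowledge, the combination of the two, which gives direct control of $p_t$, and Theorems 1–4 are new.

Section 2 contains the field equations and the acceptability conditions. Section 3 gives the solutions. Section 4 proves their physical properties, and Section 5 concludes.

## 2. Einstein Field Equations

We write the line element as

$$ds^2=-e^{2\nu}dt^2+Z^{-1}dr^2+r^2d\Omega^2,\qquad e^{\nu}=Ay(x),\qquad x=r^2,\tag{1}$$

following Durgapal and Bannerji [20], with $8\pi G$ and the speed of light equal to one. Dots denote $d/dx$ and primes $d/dr$. Put

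$$\varepsilon=\frac{E^2}{2},\quad u=\frac{\dot y}{y},\quad W=\frac{1-Z}{x},\quad D=W-2\dot Z,\quad h=\rho+p_r,\quad \Delta=p_t-p_r .$$

The Einstein-Maxwell equations are

$$\rho+\varepsilon=D,\qquad p_r-\varepsilon=4Zu-W,\tag{2}$$

$$p_t+\varepsilon=4xZ\frac{\ddot y}{y}+(4Z+2x\dot Z)u+\dot Z,\qquad \sigma^2=\frac{4Z}{x}(x\dot E+E)^2.\tag{3}$$

They imply

$$h=4Zu-2\dot Z,\tag{4}$$

$$\dot p_r-\dot\varepsilon=-hu+\frac{2\varepsilon+\Delta}{x},\tag{5}$$

$$N'=\frac{r^2e^\nu}{2\sqrt Z}(h+2p_t+2\varepsilon),\qquad N=r^2\sqrt Z\,e^\nu\nu'.\tag{6}$$

Suppose $p_r=0$ at $x=X=R^2$. The solution then joins the Reissner-Nordström metric $e^{2\nu}=Z=1-2M/r+Q^2/r^2$ without a surface layer, provided

$$A^2=\frac{Z(X)}{y(X)^2},\qquad \frac{Q^2}{R^2}=X\varepsilon(X),\qquad \frac MR=\frac X2\,[W(X)+\varepsilon(X)].\tag{7}$$

We call a solution *acceptable* if it satisfies the following conditions on $0\le r\le R$ (compare [4]).

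- **(C1)** $Z$ and $y$ are positive smooth functions of $x$, $\varepsilon\ge0$ is smooth, $Z(0)=1$, $\varepsilon(0)=\Delta(0)=0$, and $\sigma$ is bounded.
- **(C2)** $p_r(R)=0$ and (7) holds.
- **(C3)** $\rho,p_r,p_t$ are positive for $r<R$, and $\dot\rho<0$ for $0<r<R$.
- **(C4)** $p_r\le\rho$ and $p_t\le\rho$.
- **(C5)** $0\le v_t^2\le v_r^2\le1$, where $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$ along the profile.

Conditions (C3) and (C4) give the null, weak, strong and dominant energy conditions. Condition (C5) combines causality with the no-cracking criterion of Abreu, Hernández and Núñez [21], and makes both pressures nonincreasing outwards.

**Lemma 1.** *An acceptable star has $u>0$ for $0<r\le R$, and $|Q|<M<R$.*

*Proof.* Equation (6) gives $N>0$, so $u>0$. At the surface $N=M-Q^2/R$. Since $Z(X)>0$, we get $2M/R<1+Q^2/R^2<1+M/R$, that is, $M<R$.

Equations (5) and (6) also give the following anisotropic form of equation (56) of [18]:

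$$\left[N^2+r^4e^{2\nu}(p_r-\varepsilon)\right]'=2r^4e^{2\nu}(p_r+p_t)\left(\nu'+\frac1r\right)>0\qquad(0<r<R).$$

The bracket vanishes at the centre and equals $M^2-Q^2$ at the surface. ∎

The equation of state is $p_r=f(\rho)$, where $f$ is smooth and

$$f(\rho_s)=0,\qquad \rho_s>0,\qquad 0<f'\le1\tag{8}$$

on the range of densities considered. (A prime on $f$, or on $F$ below, denotes the derivative with respect to its argument.) Central values carry the subscript $c$. The main example is

$$p_r=\alpha\rho^2+\beta\rho-\gamma,\qquad \alpha,\beta\ge0,\quad\alpha+\beta>0,\quad\gamma>0.\tag{9}$$

## 3. The Models

We take $Z=(1-ax)^n$ with real $n\ge1$. By (2), $\rho_c=3na$, so $a>0$. We choose the unit of length so that $a=1$:

$$Z=(1-x)^n,\qquad \rho_c=3n,\qquad 0\le x<1.\tag{10}$$

Density ratios and sound speeds do not depend on this choice.

**Proposition 1.** *Every acceptable star with potential (10), whatever its electric field and equation of state, satisfies*

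$$\rho(R)>2n(1-X)^{n-1},\qquad 10(n-1)\,v_r^2(0)\le3n(1+\chi)(1+3\chi),\tag{11}$$

*where $\chi=p_c/\rho_c$. In particular, $p_r=\alpha\rho^2$ is impossible, and $n=1$ requires $\rho_c<\frac32\rho(R)$.*

*Proof.* The first inequality is (4) at the surface, with $u>0$. It excludes $p_r=\alpha\rho^2$, which needs $\rho(R)=0$.

At the centre $\dot\varepsilon\ge0$ by (C1), and $\dot\Delta\ge0$ by (C3) and (C5). So (5) gives $-\dot p_r\le hu=\frac34n^2(1+\chi)(1+3\chi)$ there. Equation (2) gives $-\dot\rho\ge-\dot D=\frac52n(n-1)$. Now use $\dot p_r=v_r^2\dot\rho$. ∎

The models of [9] therefore cannot be completed to acceptable stars, and the constant $\gamma$ in (9) is necessary.

By (8), $h=\rho+f(\rho)$ is invertible. Hence $p_r=F(h)$, with $F'=f'/(1+f')$. For (9),

$$F(h)=h-\frac{2(h+\gamma)}{1+\beta+\sqrt{(1+\beta)^2+4\alpha(h+\gamma)}}.\tag{12}$$

Given $\rho_c>\rho_s$, choose constants $g$ and $k$ with

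$$0<g\le\frac{f'}{1+f'}\le k\le\frac12\quad\text{on }[\rho_s,\rho_c].\tag{13}$$

We close the system by imposing

$$p_r+p_t=2(gh-b),\qquad b=gh_c-p_c,\tag{14}$$

where $p_c=f(\rho_c)$ and $h_c=\rho_c+p_c$. The electric field cancels from both $p_r+p_t$ and $h$. Equations (2)–(4) therefore turn (14) into

$$4xZ\ddot y+\left[8(1-g)Z+2x\dot Z\right]\dot y+\left[(1+4g)\dot Z-W+2b\right]y=0.\tag{15}$$

This has the form of equation (25) of [18], but here it applies to nonlinear $f$.

Divide (15) by $Z$ and write $(1-x)^{-n}=\sum c_jx^j$, with $c_0=1$ and $c_j=n(n+1)\cdots(n+j-1)/j!$. The regular solution is $y=\sum y_mx^m$, where $y_0=1$ and

$$y_{m+1}=\frac{\sum_{j=0}^m\left[n(2j+1+4g)+c_{m-j+1}-2b\,c_{m-j}\right]y_j}{4(m+1)(m+2-2g)}.\tag{16}$$

The series converges for $|x|<1$, because the only singularity of (15) in that disc is the regular singular point $x=0$.

No further integration is needed. With $h$ given by (4), the functions

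$$p_r=F(h),\qquad \rho=h-F(h),\qquad p_t=2(gh-b)-F(h),\qquad E^2=2(D-\rho)\tag{17}$$

satisfy (2) and (3). The case $m=0$ of (16) gives $h(0)=(3n-b)/(1-g)=h_c$, so the central data are attained. The surface is determined by $h(X)=\rho_s$.

For $n=1$, equation (15) is hypergeometric:

$$y={}_2F_1(a_+,a_-;2-2g;x),\qquad a_++a_-=\tfrac32-2g,\quad a_+a_-=\tfrac12(1+2g-b).\tag{18}$$

If $\frac13\le f'\le1$, we may take $g=\frac14$ and $k=\frac12$. With $r=\sin\theta$, equation (15) becomes $(y\sin\theta)_{\theta\theta}=\mu^2y\sin\theta$, where $\mu^2=2-2b=(1+9\chi)/2$. The solution is then elementary:

$$y=\frac{\sinh\mu\theta}{\mu\sin\theta},\qquad h=2+2\cot\theta\,(\mu\coth\mu\theta-\cot\theta).\tag{19}$$

For $n=2$, extracting the factor $(1-x)^\ell$ with $\ell^2=(1-2b)/4$ gives

$$y=(1-x)^\ell\,{}_2F_1(a_+,a_-;2-2g;x),\qquad a_\pm=\ell+1-g\pm\sqrt{g^2-4g+\tfrac14}.\tag{20}$$

The parameters in (18) and (20) may be complex, but $y$ equals the real series (16).

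## 4. Physical Analysis

### 4.1. Acceptability for all n

**Theorem 1.** *Let $n\ge1$, and let (8) and (13) hold on $[\rho_s,\rho_c]$. Suppose that*

- *(H1) $k\le2g$;*
- *(H2) $10(n-1)(3k-2g)<3n(1-k)$;*
- *(H3) $p_c\le\rho_s$ or $k=g$;*
- *(H4) $\rho_c<\frac32\rho_s$ if $n=1$.*

*Then $h$ reaches $\rho_s$ at a first point $X\in(0,1)$, with $\dot h<0$ on $[0,X]$. The solution (16)–(17) is acceptable, and $E^2>0$ for $0<r\le R$.*

We need two inequalities for the potential. Put $\delta=3n-D$ and $\Phi=DW/Z$.

**Lemma 2.** *For $n\ge1$ and $0<x<1$,*

$$x\ddot D+3\dot D+\frac{x\dot Z\ddot Z}{Z}\le0,\tag{21}$$

$$\dot\delta\ge0,\qquad \max\left(\dot\delta,\frac\delta x\right)\le\frac{5(n-1)}{6n}\,\Phi.\tag{22}$$

*Proof.* From $xW=1-Z$ we have $x\ddot W+2\dot W=-\ddot Z$, and so $x^2\dot W=-\int_0^xt\ddot Z(t)\,dt\le0$. With $\tau=x/(1-x)$, the left side of (21) equals

$$\ddot Z\,[(n-4)\tau-7]+\dot W .$$

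This is nonpositive for $n\le4$. For $n>4$ and $0\le t\le x$, Taylor's theorem gives

$$(1-t)^{n-2}\ge\tfrac12(n-2)(n-3)(1-x)^{n-4}(x-t)^2 .$$

Hence $-\dot W\ge\ddot Z\,(n-2)(n-3)\tau^2/24$. The arithmetic-geometric mean inequality gives $7+(n-2)(n-3)\tau^2/24\ge(n-4)\tau$, which proves (21).

For (22), write $W=n\int_0^1(1-tx)^{n-1}dt$. Then

$$\dot\delta=n(n-1)\left[\int_0^1t(1-tx)^{n-2}dt+2(1-x)^{n-2}\right]\ge0,\qquad \Phi=\frac{W^2}{Z}+\frac{2nW}{1-x}.$$

Setting $1-x=e^{-2s}$ and using $\sinh ns\ge n\sinh s$, we find $W\ge n(1-x)^{(n-1)/2}$.

If $n\le2$, then $\dot\delta$ is nondecreasing, so $\delta/x\le\dot\delta\le\frac52n(n-1)(1-x)^{n-2}$. Moreover

$$\Phi\ge n^2\left[(1-x)^{-1}+2(1-x)^{(n-3)/2}\right]\ge3n^2(1-x)^{n-2},$$

and (22) follows.

If $n\ge2$, then $\dot\delta$ is nonincreasing. With $J=\int_0^1(1-tx)^{n-2}dt\le1$, we have

$$\dot\delta\le\delta/x\le n(n-1)\left(\tfrac12+2J\right)\le\tfrac56n(n-1)(1+2J).$$

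Since $W/(1-x)\ge nJ$, we also have $\Phi\ge n^2(1+2J)$, and (22) follows. ∎

*Proof of Theorem 1.* Put $\eta=h_c-h$. By (17), equation (5) becomes

$$\dot\eta=\dot\delta+hu-\frac2x\left[(1-g)\eta-\delta\right].\tag{23}$$

We also have

$$\dot\varepsilon=(1-F')\dot\eta-\dot\delta,\qquad \frac{dp_t}{dh}=2g-F'\in[0,F'],\tag{24}$$

where the inclusion follows from (13) and (H1). Since $\Delta(0)=0$, it follows that $p_r\le p_t\le p_c$ whenever $\rho_s\le h\le h_c$.

*Step 1: the centre.* Here $hu=(3n+p_c)(n+p_c)/4>\frac34n^2$ and $\dot\delta=\frac52n(n-1)$. Equation (23) gives $(3-2g)\dot\eta=3\dot\delta+hu>0$. By (24) and (H2),

$$(3-2g)\dot\varepsilon\ge(1-k)hu-(3k-2g)\dot\delta>0.$$

So there is a maximal interval $(0,X)$, with $0<X\le1$, on which

$$y>0,\qquad \dot h<0,\qquad h>\rho_s,\qquad \varepsilon>0.$$

On this interval (6) gives $u>0$, and hence $y\ge1$.

*Step 2: $X<1$.* Suppose $X=1$. As $x\to1$, $-2\dot Z$ tends to $0$ if $n>1$. If $n=1$ it equals $2$, which is less than $\rho_s$ by (H4). In either case $hu=h(h+2\dot Z)/(4Z)$ exceeds a positive multiple of $1/Z$ near $x=1$, and so is not integrable. In (23) we have $\dot\delta\ge0$, and the last term is bounded near $x=1$. Thus $\eta\to\infty$, contradicting $h>\rho_s$.

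The solution therefore extends to $X<1$, and $u(X)>0$ by (6).

*Step 3: $\dot h(X)<0$.* Otherwise $\dot h(X)=0$ and $\ddot h(X)\ge0$. Multiplying (23) by $x$ and differentiating gives, at $X$,

$$x\ddot h=x\ddot D+3\dot D-hu-xh\dot u .$$

At that point (4) gives $\dot u=\ddot Z/(2Z)-u\dot Z/Z\ge\ddot Z/(2Z)\ge0$ and $h>-2\dot Z$. Hence $-xh\dot u\le x\dot Z\ddot Z/Z$. By (21), $x\ddot h\le-hu<0$, a contradiction.

*Step 4: $\varepsilon(X)>0$.* Otherwise $\varepsilon(X)=0$ and $\dot\varepsilon(X)\le0$. At $X$, equation (2) then gives $h\ge D$ and $4Zu\ge W$, so $hu\ge\Phi/4$. It also gives $\delta=\rho_c-\rho\ge(1-k)\eta$. Using (22)–(24),

$$\begin{aligned}\dot\varepsilon&\ge(1-k)\dot\eta-\dot\delta\ \ge\ (1-k)hu-k\dot\delta-2(k-g)\frac\delta x\\&\ge\frac{\Phi}{12n}\left[3n(1-k)-10(n-1)(3k-2g)\right]>0,\end{aligned}$$

again a contradiction.

*Step 5: the conditions.* By maximality $h(X)=\rho_s$, which gives (C2). The function $\varepsilon/x$ is smooth and positive on $[0,X]$, so $\sigma$ is bounded and (C1) holds. Conditions (C3) and (C5) follow from $\dot h<0$, (8) and (24). Finally, $p_r\le\rho-\rho_s$, and (H3) gives either $p_t\le p_c\le\rho_s\le\rho$ or $p_t=p_r$. This proves (C4). ∎

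Hypothesis (H4) is necessary by Proposition 1. For linear $f$ with $g=k$ the star is isotropic, and (H2) reads $10(n-1)f'<3n$. By (11), the constant in this condition cannot be improved as $\rho_c\to\rho_s$.

For the quadratic law (9), let $g$ and $k$ be the endpoint values in (13). Then $k/g\le f'(\rho_c)/f'(\rho_s)\le\rho_c/\rho_s$. So (H1) and (H3) hold whenever $\rho_c\le2\rho_s$ and $f'(\rho_c)\le1$.

As an example, take $p_r=(\rho^2-\rho_s^2)/(6\rho_s)$. Theorem 1 gives acceptable anisotropic stars for every real $1\le n<10$. For $n=1,2,3$ it covers $1<\rho_c/\rho_s<3/2$, $33/25$ and $57/50$, respectively.

### 4.2. The range of compactness

**Theorem 2.** *Fix $f$ satisfying (8), (13) and (H1) on $[\rho_s,\frac32\rho_s]$. For $n=1$, every central density $\rho_s<\rho_c<\frac32\rho_s$ gives an acceptable closed-form star (17)–(18), with charge density of one sign. Along this family $M/R$ takes every value in $(0,1)$, and the surface redshift is unbounded.*

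*This applies to every law (9) with $3\alpha\rho_s+\beta\le1$. If $\frac13\le f'\le1$, the family can be taken to be the elementary one (19).*

*Proof.* Hypothesis (H2) is automatic, and $p_c\le\rho_c-\rho_s<\rho_s$, so Theorem 1 applies. In the units (10) we have $\rho_c=D=3$, and $\rho_s$ ranges over $(2,3)$. Since $\varepsilon=3-\rho$ increases outwards, $\sigma$ has one sign. By (7),

$$\frac MR=\frac X2(4-\rho_s).\tag{25}$$

The root $X$ depends continuously on the central density, because $\dot h<0$ on $[0,X]$.

Equation (23) now reads

$$\dot h=-\frac{h(h-2)}{4(1-x)}+\frac{2(1-g)\eta}{x},\qquad 2<\rho_s\le h\le h_c<4 .$$

It gives $\dot h\ge-(h-2)/(1-x)$, so $(h-2)/(1-x)\ge h_c-2\ge1$. It also gives $\dot\eta+2\eta/x\ge\rho_s(\rho_s-2)/4$, so $\eta\ge x\rho_s(\rho_s-2)/12$. At the surface $h=\rho_s$ and $\eta\le2(3-\rho_s)$. Therefore

$$3-\rho_s\le X\le\frac{24(3-\rho_s)}{\rho_s(\rho_s-2)}.\tag{26}$$

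By (25) and (26), $M/R\to0$ as $\rho_s\to3$. As $\rho_s\to2$, we have $M/R\to1$, and the redshift $(1-X)^{-1/2}-1$ diverges. Continuity gives all intermediate values. The last assertions follow from the remarks after Theorem 1 and from (19). ∎

By Lemma 1, no acceptable star, with any potential, has compactness outside this range. These stars also satisfy the stronger energy condition $\rho\ge p_r+2p_t$, since $\rho-p_r\ge\rho_s\ge2p_c\ge2p_t$.

### 4.3. Radial stability

The radial modes of an anisotropic star depend on a constitutive law that the equilibrium does not determine [13]. We therefore consider isotropic stars, with $p=p_r=p_t$. We assume that the charge moves with the fluid and that the perturbations obey the same law $p=f(\rho)$.

For a displacement $r^{-2}e^\nu\zeta(r)e^{i\omega t}$, the pulsation equation ([22]; equivalently, equations (53)–(54) of [13], written there for $f'=\frac13$) is

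$$(wf'\zeta')'+w\left(V+\frac{\omega^2e^{-2\nu}}{Z}\right)\zeta=0,\qquad \zeta=O(r^3),\quad\zeta'(R)=0,\tag{27}$$

$$w=\frac{e^{3\nu}h}{r^2\sqrt Z},\qquad V=\nu'^2-\frac{p+\varepsilon}{Z}-\frac{4p'}{rh}.\tag{28}$$

The star is *radially stable* if every eigenvalue $\omega^2$ is positive. A sufficient condition is

$$\Lambda:=\int_0^Rw\max(V,0)\left(\int_0^r\frac{d\tilde r}{wf'}\right)dr<1.\tag{29}$$

Indeed, the Cauchy-Schwarz inequality gives $\zeta(r)^2\le\int_0^r(wf')^{-1}\cdot\int_0^Rwf'\zeta'^2$. Hence $\int wV\zeta^2\le\Lambda\int wf'\zeta'^2$. Multiplying (27) by $\zeta$ and integrating then shows that $\omega^2>0$.

**Theorem 3.** *For the bag law $p=(\rho-\rho_s)/3$, the elementary star (19) is radially stable whenever $M/R\le0.48$. This range extends beyond Buchdahl's bound $4/9$ for neutral fluids [23].*

*Proof.* Here $\rho_s=4-2\mu^2$ and $\frac12<\mu^2<1$. With $R=\sin\theta_R$, equation (25) gives $M/R=\mu^2\sin^2\theta_R$. The solution satisfies

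$$p+\varepsilon=1+\mu^2-\frac h2,\qquad 4\dot p=\dot h=-hu+\frac{2\varepsilon}x,\qquad 4Zu=h-2=2\nu_\theta\cot\theta,$$

where $\nu_\theta=\mu\coth\mu\theta-\cot\theta$. Substitution in (28) gives

$$ZV=\nu_\theta^2+2\nu_\theta\cot\theta-\mu^2-\frac{4Z\varepsilon}{xh}\le\frac{\mu^2}{\sinh^2\mu\theta}-\cot^2\theta.$$

The Laurent series of $\sin^{-2}\theta$ has positive coefficients, so $\cot^2\theta\ge\theta^{-2}-\frac23+\frac{\theta^2}{15}$. The partial fraction expansion of $\sinh^{-2}z$ and the inequality $(1-s)/(1+s)^2\ge1-3s$ for $s\ge0$ give

$$\frac1{\sinh^2z}=\frac1{z^2}-2\sum_{m\ge1}\frac{\pi^2m^2-z^2}{(\pi^2m^2+z^2)^2}\le\frac1{z^2}-\frac13+\frac{z^2}{15}.$$

Since $\mu<1$, we obtain $ZV\le(2-\mu^2)/3$. As $y$ increases from $1$ and $h$ decreases,

$$\begin{aligned}\Lambda&\le(2-\mu^2)\,y(\theta_R)^3\int_0^{\theta_R}\frac{1}{\sin^22\theta}\int_0^\theta\sin^22\tilde\theta\,d\tilde\theta\,d\theta\\&=(2-\mu^2)\,y(\theta_R)^3\,\frac{1-2\theta_R\cot2\theta_R}{8}.\end{aligned}$$

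This bound increases with $\theta_R$. At $\theta_R=\pi/3$, the inequality $z\coth z\le1+z^2/3$ shows that its logarithmic derivative with respect to $\mu^2$ is at most $-\frac23+\frac{\pi^2}{18}<0$. For $\theta_R\le\pi/3$ we may therefore evaluate it at $\theta_R=\pi/3$ and $\mu^2=\frac12$:

$$\Lambda<1.5\times1.323^3\times0.2762<0.96 .$$

It remains to exclude $\theta_R>\pi/3$. In that case $h(\pi/3)>\rho_s$, so

$$\sqrt3\,(1-\mu^2)<\nu_\theta(\pi/3)\le\frac3\pi+\frac{\pi\mu^2}{9}-\frac1{\sqrt3}.$$

This forces $\mu^2>0.65$, and then $M/R>\frac34\mu^2>0.48$. ∎

If the potential (10) is given up, radial stability places no restriction on the compactness. We prove this by adding a small pressure to extremal charged dust, which is neutrally stable [17].

**Theorem 4.** *Let $f$ satisfy (8) on some interval $[\rho_s,\rho_s+d]$ with $d>0$. For every $C\in(0,1)$ there is an acceptable, radially stable, charged isotropic star with $p=f(\rho)$ and $M/R=C$.*

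*Proof.* Extend $f$ smoothly below $\rho_s$. For small $\kappa\ge0$ and $X>0$, prescribe $\rho=\rho_s+\kappa(X-x)$ and $p=f(\rho)$, and write $\varepsilon=xj$. Equations (2) and (5) become

$$2x\dot W+3W=\rho+xj,\qquad x\frac{dj}{dx}+3j=\dot p+hu,\qquad u=\frac{p-xj+W}{4(1-xW)}.\tag{30}$$

The tangential field equation then follows from the Bianchi identity. Bounded solutions of (30) satisfy

$$W(x)=\frac12\int_0^1t^{1/2}\,[\rho(tx)+tx\,j(tx)]\,dt,\qquad j(x)=\int_0^1t^2\,(\dot p+hu)(tx)\,dt .$$

Substituting the first relation into the second gives a map for $j$ whose Lipschitz constant on bounded subsets of $C[0,x_0]$ is $O(x_0)$. For small $x_0$ it has a unique fixed point, which depends continuously on $(\kappa,X)$.

This solution is smooth by Theorem 1 of Rendall and Schmidt [24]. That theorem states that a system $x\dot Y+LY=xG(x,Y)+G_0(x)$, with smooth $G,G_0$ and a constant matrix $L$ whose eigenvalues have positive real parts, has a unique bounded solution near $0$, and that this solution is smooth. Here the eigenvalues are $3/2$ and $3$. For $x\ge x_0$, the usual continuous dependence on parameters holds as long as $Z>0$.

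For $\kappa=0$ the solution is extremal dust of uniform density (equations (67)–(68) of [18]):

$$ds^2=-U^{-2}dt^2+U^2(d\bar r^2+\bar r^2d\Omega^2),\qquad U_{\bar r\bar r}+\frac2{\bar r}U_{\bar r}=-\frac{\rho_s}2U^3,$$

with $U(0)=1$ and $U_{\bar r}(0)=0$. In terms of $r=\bar rU$ and $q=-\bar r^2U_{\bar r}$,

$$\sqrt Z=\frac{(\bar rU)_{\bar r}}{U}=1-\frac qr,\qquad \varepsilon=\frac{q^2}{r^4}=Z\nu'^2 .$$

Thus $j>0$, including $j(0)=\rho_s^2/36$, and $V\equiv0$. A sphere cut off at radius $r$ has compactness $q/r$.

The function $U$ is a rescaled Lane-Emden function of index $3$, which has a finite first zero [25]. So $\bar rU$ has a first critical point before that zero. Up to this point $Z>0$, and $q/r$ passes continuously from $0$ to $1$. Choose $0<X_1<X_2$ in this range, with $q/r<C$ at $X_1$ and $q/r>C$ at $X_2$.

As $\kappa\to0$, the solutions of (30) converge to the dust solution on $[0,X_2]$, uniformly for $X\in[X_1,X_2]$. For small $\kappa>0$ they therefore have $Z>0$ and $j>0$. Together with the prescribed $\rho$ and $p$, this gives (C1)–(C5) on $[0,X]$.

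Moreover, $V=4xu^2-(p+\varepsilon)/Z-8\dot p/h$ tends to zero uniformly. The factor $w\int_0^r(wf')^{-1}$ in (29) stays uniformly $O(r)$, because $h\ge\rho_s$ and $f'\to f'(\rho_s)>0$. Hence $\Lambda<1$ for small $\kappa$ and all $X\in[X_1,X_2]$.

Fix such a $\kappa$, small enough that $M/R<C$ for $X=X_1$ and $M/R>C$ for $X=X_2$. By continuity, some intermediate $X$ gives $M/R=C$. ∎

## 5. Conclusion

The potential $Z=(1-ax)^n$ admits no acceptable star with $p_r=\alpha\rho^2$. Once a positive surface density is allowed, the closure (14) gives exact solutions for every real $n\ge1$, in closed form for $n=1,2$. Their acceptability follows from four inequalities on the data, with no need for graphical checks.

For each quadratic law (9) that is causal up to $\frac32\rho_s$, the closed-form stars fill the optimal range $0<M/R<1$. For every law (8), radially stable isotropic stars fill the same range. Thus, when the charge profile is free, causality and radial stability impose no compactness bound stronger than $M<R$.

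These results have limits. The stars of Theorem 4 are not in closed form, and we have proved stability of the elementary bag stars only for $M/R\le0.48$. We have not treated nonradial modes or the dynamics of the anisotropic models. Finally, the most compact stars carry nearly extremal charge, and we propose no mechanism by which a real star could acquire or retain it.
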